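\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\zp}{\Z/p}
\newcommand{\zl}{\Z_{(p)}}
\newcommand{\TT}{\mathbb T}
\newcommand{\cp}{\mathbb CP^\infty}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}

\begin{document}

\title[The complex bordism of Postnikov pieces]{The homological dimension of the complex bordism of a Postnikov piece}
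\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two lower bounds for the projective dimension of the complex bordism of a space. One comes from Lannes' functor $T$ and the other from characters in Morava $E$-theory. We use them to show that a simply connected space of finite type with finitely many nonzero homotopy groups has complex bordism of finite projective dimension only if it is a product of copies of $\cp$. Johnson and Wilson proved this for Eilenberg--Mac\,Lane spaces in 1977. We also show that the dimension is infinite for every sufficiently connected cover of a noncontractible simply connected finite complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The projective dimension of $MU_*(X)$ over $MU_*$ measures how far the complex bordism of $X$ is from being determined by its ordinary homology. Conner and Smith \cite{CS} showed that it is finite for every finite complex, and that it is zero when the homology is torsion free. For infinite complexes with torsion it is hard even to decide whether it is finite.

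Eilenberg--Mac\,Lane spaces were the first test. Conner and Smith \cite{CS,CS2} found lower bounds for them. Johnson and Wilson \cite{JW} then showed that the dimension is infinite for $K(\Z/p^k,m)$ with $m\ge2$ and for $K(\Z,m)$ with $m\ge3$. This leaves $\cp$ as the one simply connected exception. Such arguments use the known action of the Steenrod algebra on the cohomology. For a space with several homotopy groups and arbitrary $k$-invariants the cohomology is not known, and as far as we are aware the question has remained open.

We answer it for all simply connected spaces of finite type with finitely many nonzero homotopy groups. {\em Whatever the $k$-invariants are, the dimension is infinite unless the space is a product of copies of $\cp$.} This extends Serre's theorem \cite{Se} that such a space cannot be a noncontractible finite complex. Extensions of Serre's theorem in other directions are due to McGibbon--Neisendorfer \cite{MN}, Lannes--Schwartz \cite{LS}, Grodal \cite{Gr} and, for $H$-spaces, Cl\'ement--Scherer \cite{ClS}.

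We fix a prime $p$ and work with the {\em ghost length} $\gl(W)$ of a space $W$. It is a cohomological lower bound for the projective dimension of $BP_*(W)$, and it is defined in Section \ref{ghosts}. We have two ways of showing that it is large. The terms used in their statements are explained in \S\ref{basic}.

\begin{thm}[{\bf The Mapping Space Criterion}]\label{critT}
Let $W\to X$ be a map to a $p$-local Postnikov piece, and let $V$ be an elementary abelian $p$-group. Suppose there is a map $B(\zp)^n\to\Map(BV,W)$ for which the composite
\[
B(\zp)^n\longrightarrow\Map(BV,W)\longrightarrow\Map(BV,X)
\]
is injective on $H_1(-;\zp)$. Then $\gl(W)\ge n$.
\end{thm}

This says nothing about elements of $\pi_1\Map(BV,X)$ that are products of commutators and $p$th powers, and torsion in $\pi_*X$ can produce many of those. The second criterion is designed for torsion. We call a map from the torus $\TT^n$ to a space {\em degenerate} if it factors up to homotopy through $BA$ for a finite abelian $p$-group $A$ of rank less than $n$.

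\begin{thm}[{\bf The Torus Criterion}]\label{critE}
Let $W\to Y$ be a map to a $p$-finite space, and let $A$ be a finite abelian $p$-group. If some composite
\[
\TT^n\longrightarrow BA\longrightarrow W\longrightarrow Y
\]
is not degenerate, then $\gl(W)\ge n$.
\end{thm}

The first criterion rests on the work of Lannes \cite{La} and Dror Farjoun--Smith \cite{DS}. We apply it by letting the rank of $V$ grow and comparing orders of magnitude, a method used for Postnikov systems in \cite{LS} and \cite{Gr}. The second rests on the character theory of Hopkins, Kuhn and Ravenel \cite{HKR}, as extended by Lurie \cite{Lu}, and on the nilpotence theorem of Mathew, Naumann and Noel \cite{MNN}.

The main results are stated in Section \ref{results}. Section \ref{ghosts} introduces ghost length, and Section \ref{numbers} records the estimates we use. Section \ref{illus} illustrates the method on Eilenberg--Mac\,Lane spaces. The two criteria are proved in Section \ref{criteria}. The main theorem is proved in Section \ref{main}, apart from a low dimensional case that needs the extra argument of Section \ref{four}. Section \ref{covers} treats connected covers.

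\section{Statement of results}\label{results}

\subsection{Basic notation.}\label{basic}
Cohomology has coefficients in $\zp$ unless others are shown. A simply connected space has {\em finite type} if its homotopy groups are finitely generated. A {\em $p$-local Postnikov piece} is a simply connected space with finitely many nonzero homotopy groups, each a finitely generated $\zl$-module. A {\em $p$-finite space} is a connected space with finitely many nontrivial homotopy groups, each a finite $p$-group.

We write $P_nX$ for the $n$th Postnikov section of $X$, and $X\langle n\rangle$ for the $n$-connected cover, the fiber of $X\to P_nX$. Sets of free and based homotopy classes are written $[-,-]$ and $[-,-]_*$.

We let $\hd_p(X)$ be the projective dimension of $BP_*(X)$ over $BP_*$. The ring $MU_*\otimes\zl$ is free over $BP_*$, and $MU_*(X)\otimes\zl$ is obtained from $BP_*(X)$ by extension of scalars. So $\hd_p(X)$ is also the projective dimension of $MU_*(X)\otimes\zl$ over $MU_*\otimes\zl$. In particular it is at most the projective dimension of $MU_*(X)$ over $MU_*$.

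\subsection{Postnikov pieces.}

\begin{thm}\label{post}
Let $X$ be a simply connected space of finite type with $\pi_iX\otimes\zl=0$ for all large $i$. The following are equivalent.
\begin{enumerate}[label={(\roman*)}]
\item $\hd_p(X)$ is finite.
\item $\hd_p(X)=0$.
\item $X$ is $p$-locally equivalent to $(\cp)^r$ for some $r\ge0$.
\end{enumerate}
\end{thm}

Applying this at every prime gives the integral statement.

\begin{cor}\label{integral}
Let $X$ be a simply connected space of finite type with finitely many nonzero homotopy groups. Then $MU_*(X)$ has finite projective dimension over $MU_*$ if and only if $X\simeq(\cp)^r$ for some $r\ge0$.
\end{cor}

\subsection{Connected covers.}

\begin{thm}\label{cover}
Let $X$ be a simply connected finite complex and let $n\ge3$. Suppose that $\pi_3X$ has $p$-torsion, or that $\pi_iX\otimes\zl\ne0$ for some $i$ with $4\le i\le n$. Then $\hd_p(X\langle n\rangle)=\infty$.
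\end{thm}

\begin{remark}
{\bf The two halves of a finite complex.} Let $X$ be a simply connected finite complex with nonzero reduced mod $p$ homology. Infinitely many of its homotopy groups are nonzero at $p$, by \cite{MN} or by Theorem \ref{post}. So for all large $n$, both ends of the fibration $X\langle n\rangle\to X\to P_nX$ have $\hd_p=\infty$, although $\hd_p(X)$ is finite.
\end{remark}

\begin{remark}
{\bf The fundamental group.} We treat only simply connected spaces. Without that hypothesis there are further examples of finite dimension, such as $B\zp$, which has $\hd_p=1$.
\end{remark}

\section{Our measure of dimension}\label{ghosts}

From now on $MU$ is localized at $p$, and $MU$-modules are meant in the sense of \cite{EKMM}. A map of $MU$-modules is a {\em ghost} if it is zero on homotopy groups.

\begin{defin}\label{gldef}
The {\em ghost length} $\gl(X)$ is the least $h\ge0$ such that every composite
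\[
N_0\to N_1\to\dots\to N_{h+1}
\]
of $h+1$ ghosts induces the zero map $N_0^*(X)\to N_{h+1}^*(X)$. If there is no such $h$, then $\gl(X)=\infty$.
\end{defin}

Ghost length is unchanged by $p$-localization, and it cannot increase on passage to a retract. Part (i) of the next lemma is the ghost lemma; see \cite{Ch}. Part (iii) is a form of the classical lower bound by Steenrod operations used in \cite{JW}.

\begin{lemma}\label{gl}
Let $X$ be a space.
\begin{enumerate}[label={(\roman*)}]
\item $\gl(X)\le\hd_p(X)$.
\item If $X'\to X$ is a principal circle bundle, then $\gl(X')\le2\gl(X)+1$.
\item If $\gl(X)\le h$, then every product of $h+1$ Milnor primitives $Q_i$ acts as zero on $H^*X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $M$ be an $MU$-module such that $\pi_*M$ has projective dimension at most $h$. We show by induction that any map $M\to N_0$ becomes null in $N_{h+1}$. If $h=0$, then $M$ is a retract of a free module and this is clear. Otherwise choose a map $F\to M$ from a free module that is onto in homotopy. The homotopy of its cofiber $M'$ has projective dimension at most $h-1$. The composite $M\to N_1$ is null on $F$, so it factors through $M'$, and the induction applies. Now take $M$ to be a suspension or desuspension of $MU\wedge X_+$.

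(ii) The Thom isomorphism gives a cofiber sequence of $MU$-modules
\[
MU\wedge X'_+\longrightarrow MU\wedge X_+\longrightarrow\Sigma^2MU\wedge X_+ .
\]
Hence there is an exact sequence $N^*(X)\to N^*(X')\to N^{*-1}(X)$, natural in $N$. Let $h=\gl(X)$. After $h+1$ ghosts a class on $X'$ comes from $X$, and after $h+1$ more it is zero.

(iii) Connective Morava $K$-theory $k(i)$ is an $MU$-module, and so is $k(0)=H\zl$. The cofiber of $v_i$ on $k(i)$, with $v_0=p$, is $H\zp$ with its unique $MU$-module structure. The composite
\[
H\zp\longrightarrow\Sigma^{2p^i-1}k(i)\longrightarrow\Sigma^{2p^i-1}H\zp
\]
is a unit multiple of $Q_i$. It is a map of $MU$-modules, and it is a ghost for degree reasons.
\end{proof}

\section{Numbers and estimates}\label{numbers}

Let $V=(\zp)^r$. Every $O(-)$ below refers to $r\to\infty$, with the prime and the target space fixed.

For a finite $p$-group $G$ we put $\ell(G)=\log_p|G|$. We write $\Phi(G)=G^p[G,G]$ for the Frattini subgroup, so that $H_1(G;\zp)=G/\Phi(G)$.

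\begin{lemma}\label{sizes}
Let $\pi$ be a finitely generated $\zl$-module and let $s\ge1$. Then $H^s(V;\pi)$ is a finite dimensional $\zp$-vector space. Its dimension is
\begin{enumerate}[label={(\roman*)}]
\item $O(r^s)$ in general, and at least $\binom rs$ if $\pi$ has nonzero torsion;
\item $O(r^{s-1})$ if $\pi$ is torsion free, and at least $\binom r{s-1}$ if $\pi\ne0$ and $s\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\ge1$ the group $H_s(V;\Z)$ is killed by $p$, by the K\"unneth theorem. So it embeds in $H_s(V;\zp)$, which has dimension $\binom{r+s-1}{s}$. The coordinate tori give $\binom rs$ independent elements of it. The result follows from
\[
H^s(V;\pi)\cong\Hom(H_s(V;\Z),\pi)\oplus\Ext(H_{s-1}(V;\Z),\pi).\qedhere
\]
\end{proof}

Let $L$ be a loop space with finitely many nonzero homotopy groups, each finitely generated over $\zl$. Its Postnikov tower shows that $[BV,L]_*$ is a finite $p$-group with
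\begin{equation}\label{order}
\ell([BV,L]_*)\le\sum_{s\ge1}\dim H^s(V;\pi_sL).
\end{equation}

We will mostly use Theorem \ref{critT} in the following numerical form.

\begin{lemma}\label{count}
Let $U$ be an elementary abelian $p$-group, and let $\theta\colon U\to G$ be a homomorphism to a finite $p$-group. Then $U$ has a subgroup of rank at least
\[
\dim U-\ell(\ker\theta)-\ell(\Phi(G))
\]
that maps injectively to $G/\Phi(G)$.
\end{lemma}

\begin{proof}
Take a complement to $\theta^{-1}(\Phi(G))$.
\end{proof}

The group $U$ will always arise in the same way. Each component of $\Map(BV,K(\pi,m))$ is a product of Eilenberg--Mac\,Lane spaces. So for $m\ge2$ it receives a map
\begin{equation}\label{factor}
BU\longrightarrow\Map(BV,K(\pi,m)),\qquad U=H^{m-1}(V;\pi),
\end{equation}
that is an isomorphism on fundamental groups.

\section{Illustration for Eilenberg--Mac\,Lane spaces}\label{illus}

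When there are no $k$-invariants, the Mapping Space Criterion gives the theorem of Johnson and Wilson at once. We will need it for ghost length.

\begin{prop}\label{EM}
Let $\pi$ be a nonzero finitely generated $\zl$-module. If $m\ge3$, or if $m=2$ and $\pi$ has nonzero torsion, then $\gl(K(\pi,m))=\infty$.
\end{prop}

\begin{proof}
Theorem \ref{critT}, applied to (\ref{factor}), gives $\gl(K(\pi,m))\ge\dim H^{m-1}(V;\pi)$. By Lemma \ref{sizes} this tends to infinity with $r$.
\end{proof}

For a general Postnikov piece $X$ with top homotopy group $\pi_mX$, we still have a map $BU\to\Map(BV,X)$ coming from the fiber $K(\pi_mX,m)$. The difficulty is that its image in the fundamental group may lie in the Frattini subgroup. We will see that this subgroup is too small for that when $m\ge5$ and there is no torsion above $\pi_2$.

The Torus Criterion handles torsion above $\pi_2$. It cannot handle $K(\Z,3)$, because $H^3(BA;\Z)$ is finite and so every composite $\TT^n\to BA\to K(\Z,3)$ is null. This is why we use both criteria.

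\section{Proofs of the two criteria}\label{criteria}

\subsection{Mapping spaces.}
Lannes' functor $T_V$ is left adjoint to $-\otimes H^*BV$ on unstable modules over the Steenrod algebra. If $T=T_{\zp}$ and $V$ has rank $r$, then $T_V=T^r$. We use the following theorem.

\begin{thm}[\cite{La,DS}]\label{lannes}
For a $p$-local Postnikov piece $X$, evaluation induces an isomorphism $T_VH^*X\to H^*\Map(BV,X)$.
\end{thm}

Let $a\in H^1(B\zp)$ be the generator and let $t$ be its Bockstein. At every prime the classes $t^j$ and $at^j$ form a basis of $H^*B\zp$, with
\[
Q_i(t^j)=0\qquad\text{and}\qquad Q_i(at^j)=t^{j+p^i}.
\]
For a finite set $I$ of nonnegative integers, let $Q_I$ be the product of the $Q_i$ for $i\in I$. The next lemma should be compared with the work of Kuhn and Winstead \cite{KW} on mapping spaces with torsion free targets.

\begin{lemma}\label{TQ}
Let $M$ be an unstable module on which $Q_I=0$ whenever $|I|=h+1$. Then $TM$ has the same property.
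\end{lemma}

\begin{proof}
Let $\eta\colon M\to TM\otimes H^*B\zp$ be the unit. For $x\in M$ write
\[
\eta(x)=\sum_j\left(x_j\otimes t^j+x'_j\otimes at^j\right),
\]
a finite sum. Let $S$ be the span of all the $x_j$ and $x'_j$ as $x$ varies. The Cartan formula and induction on the degree of an operation show that $S$ is a submodule. The quotient map $TM\to TM/S$ is adjoint to zero, so $S=TM$.

For $|I|=h+1$ we have $Q_I\eta(x)=0$, which says that
\begin{equation}\label{expand}
\sum_jQ_Ix_j\otimes t^j+\sum_jQ_Ix'_j\otimes at^j
+\sum_{i\in I}\sum_j\pm\,Q_{I\setminus\{i\}}x'_j\otimes t^{j+p^i}=0.
\end{equation}
Fix $x$ and a set $J$ with $|J|=h$. Take $I=J\cup\{i\}$ with $i$ so large that $p^i$ exceeds every exponent $j$ that occurs in $\eta(x)$, and also every $j+p^{i'}$ with $i'\in J$. The coefficient of $t^{j+p^i}$ in (\ref{expand}) is then $\pm Q_Jx'_j$. Hence $Q_Jx'_j=0$ for all $J$ with $|J|=h$.

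It follows that the second and third sums in (\ref{expand}) vanish term by term for every $I$ with $|I|=h+1$. Therefore $Q_Ix_j=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critT}]
Suppose that $\gl(W)\le n-1$. By Lemmas \ref{gl}(iii) and \ref{TQ}, the operation $Q_0\cdots Q_{n-1}$ is zero on $T_VH^*W$. By Theorem \ref{lannes} and naturality, the ring homomorphism
\[
H^*\Map(BV,X)\longrightarrow H^*B(\zp)^n
\]
factors through $T_VH^*W$ as a map of unstable modules. It is onto in degree one by hypothesis, so its image contains the product $a_1\cdots a_n$ of the one dimensional generators. But
\[
Q_0\cdots Q_{n-1}(a_1\cdots a_n)=\pm\det\bigl(t_j^{p^i}\bigr)_{0\le i<n,\;1\le j\le n}\ne0 ,
\]
which is a contradiction.
\end{proof}

\subsection{Tori.}

\begin{lemma}\label{tori}
Every map from $\TT^j$ to a $p$-finite space $Y$ factors up to homotopy through $\TT^j\to B(\Z/p^e)^j$ for some $e$.
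\end{lemma}

\begin{proof}
The colimit over $e$ of $H^*B(\Z/p^e)^j$ is $H^*\TT^j$. So the map
\[
\operatorname*{hocolim}_e\Map(B(\Z/p^e)^j,Y)\longrightarrow\Map(\TT^j,Y)
\]
is an equivalence for $Y=K(\zp,i)$. Both sides preserve homotopy pullbacks in $Y$. Every $p$-finite space is built from a point by finitely many principal fibrations with fibers $K(\zp,i)$, so the map is always an equivalence.
\end{proof}

We quote two results. For Morava $E$-theory and $Y=BG$ the first is due to Hopkins, Kuhn and Ravenel \cite{HKR}. In the generality below it is Lurie's. It is the combination of the Atiyah--Segal comparison, character and base change theorems of \cite[\S4]{Lu}.

\begin{thm}[\cite{Lu}]\label{char}
Let $j\ge1$, and let $R$ be a $K(j)$-local even periodic $E_\infty$-ring spectrum. There is a faithfully flat $(\Q\otimes\pi_0R)$-algebra $\Lambda_R$ and an isomorphism of $\Lambda_R$-algebras
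\[
\chi\colon\Lambda_R\otimes_{\pi_0R}R^0(Y)\longrightarrow\Fun\bigl([\TT^j,Y],\Lambda_R\bigr),
\]
natural in the $p$-finite space $Y$. The target is the ring of functions on the finite set $[\TT^j,Y]$.
\end{thm}

\begin{thm}[\cite{MNN}]\label{may}
For an $E_\infty$-ring spectrum $R$, every element of the kernel of the Hurewicz map $\pi_*R\to H_*(R;\Z)$ is nilpotent.
\end{thm}

The integral homology of a $K(j)$-local spectrum is rational. So Theorem \ref{may} shows that torsion elements in the homotopy of a $K(j)$-local $E_\infty$-ring spectrum are nilpotent.

We also need some standard facts about Morava $E$-theory $E$ of height $n$; see \cite{Ra,HS}. It is an even periodic $E_\infty$-ring spectrum, and it can be made into an $MU$-module \cite{CM}. For a finite abelian $p$-group $A$, the ring $E^0(BA)$ is free over $\pi_0E$ \cite{HKR}. For $1\le j\le n$, the $E_\infty$-ring spectrum $L_{K(j)}E$ is even periodic, and there is a homotopy pullback square
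\begin{equation}\label{fracture}
\begin{array}{ccc}
L_jE&\longrightarrow&L_{K(j)}E\\
\downarrow&&\downarrow\\
L_{j-1}E&\longrightarrow&L_{j-1}L_{K(j)}E.
\end{array}
\end{equation}
For $0\le j<n$, the fiber $C_jE$ of $E\to L_jE$ has homotopy groups $\Sigma^{-j-1}E_*/(p^\infty,\dots,v_j^\infty)$. Consecutive terms in the sequence of $MU$-modules
\begin{equation}\label{nghosts}
C_{n-1}E\longrightarrow\dots\longrightarrow C_0E\longrightarrow E
\end{equation}
therefore have homotopy in opposite parities. Thus (\ref{nghosts}) is a composite of $n$ ghosts.

\begin{proof}[Proof of Theorem \ref{critE}]
We may assume $n\ge1$. Let $E$ have height $n$, and let $\gamma\in[\TT^n,Y]$ be the given nondegenerate class.

{\em We first construct a class $\phi\in E^0(Y)$.} For each degenerate $\delta\in[\TT^n,Y]$, choose a map $BA_\delta\to Y$ through which it factors, with $A_\delta$ of rank less than $n$. Let
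\[
J=\ker\Bigl(E^0(Y)\longrightarrow\prod_\delta E^0(BA_\delta)\Bigr).
\]
The product is finite and $\Lambda_E$ is flat over $\pi_0E$. So $\chi$ identifies $\Lambda_E\otimes J$ with the ideal of functions that vanish on all degenerate classes. This ideal contains the characteristic function of $\gamma$. Hence the values $\chi(\phi)(\gamma)$ for $\phi\in J$ generate the unit ideal of $\Lambda_E$. We choose $\phi\in J$ for which $\chi(\phi)(\gamma)$ is not nilpotent. This class has two properties.
\begin{enumerate}[label={(\alph*)}]
\item Its restriction to $E^0(BA)$ is not nilpotent, because $\gamma$ factors through $BA$.
\item Its restriction along any map $BA'\to Y$, with $A'$ a finite abelian $p$-group of rank less than $n$, is zero. Indeed the character of the restriction vanishes, and $E^0(BA')$ is free over $\pi_0E$.
\end{enumerate}

{\em Next we show that $\phi$ is nilpotent in $(L_{n-1}E)^0(Y)$.} Let $1\le j<n$ and $R=L_{K(j)}E$. By Lemma \ref{tori}, every map $\TT^j\to Y$ factors through some $BA'$ as in (b). So the image of $\phi$ in $R^0(Y)$ has zero character. By faithful flatness it is a torsion element. By Theorem \ref{may}, applied to the function spectrum $F(Y_+,R)$, it is nilpotent.

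The image of $\phi$ in $(L_0E)^0(Y)$ is zero. This is because $Y$ is rationally a point, and (b) applies to the trivial group.

Now apply $F(Y_+,-)$ to (\ref{fracture}) and invert $\phi$. The result is still a pullback square. Its upper right corner is zero. So is its lower right corner, which is an algebra over the upper one. Induction on $j$ gives $\phi^{-1}F(Y_+,L_{n-1}E)=0$, as claimed.

It follows that some power $\phi^N$ lifts to $(C_{n-1}E)^0(Y)$. The pullback of $\phi^N$ to $W$ is therefore in the image of the map induced by (\ref{nghosts}). It is nonzero by (a). Hence $\gl(W)\ge n$.
\end{proof}

\section{The proof for Postnikov pieces}\label{main}

The substance of Theorem \ref{post} is the following.

\begin{thm}\label{core}
If $X$ is a noncontractible $p$-local Postnikov piece and $\pi_2X$ is finite, then $\gl(X)=\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{post} assuming Theorem \ref{core}]
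Clearly (iii) implies (ii), and (ii) implies (i). Assume (i), and let $r$ be the torsion free rank of $\pi_2X$. A surjection $\pi_2X\to\Z^r$ classifies a torus bundle $X'\to X$. The space $X'$ is simply connected, $\pi_2X'$ is finite, and $X'$ is obtained from $X$ by $r$ successive principal circle bundles. By Lemma \ref{gl}, $\gl(X')$ is finite. Theorem \ref{core} shows that $X'_{(p)}$ is contractible. So $X\to(\cp)^r$ is a $p$-local equivalence.
\end{proof}

{\em Overview of the proof of Theorem \ref{core}.} Let $\pi_mX$ be the last nonzero homotopy group. If some $\pi_jX$ with $j\ge3$ has torsion, we use the Torus Criterion. If not, and $m\ge5$, we use the Mapping Space Criterion at the constant map. These cases are Propositions \ref{torsion} and \ref{free}. The remaining case, with $m\le4$, is Proposition \ref{low}.

\subsection{Torsion above $\pi_2$.}

\begin{prop}\label{torsion}
Let $X$ be a $p$-local Postnikov piece such that $\pi_jX$ contains an element $\alpha$ of order $p$ for some $j\ge3$. Then $\gl(X)=\infty$.
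\end{prop}

\begin{proof}
There is a map $u\colon X\to Y$ to a simply connected $p$-finite space such that $u_*\alpha\ne0$ and $\pi_iY=0$ for $i>j$. To see this, recall that the stages of the mod $p$ tower of Bousfield and Kan \cite{BK} for $X$ are simply connected, with finite $p$-groups as homotopy groups. The limit of their $j$th homotopy groups is the $p$-completion of $\pi_jX$, in which $\alpha$ is nonzero. We take $Y$ to be $P_j$ of a suitable stage.

Let $k\ge1$ and $n=1+k(j-1)$. Name the standard basis of $H^1(\TT^n;\Z)$ as $e_0$ and $e_{i,l}$, where $1\le i\le k$ and $1\le l\le j-1$. Put
\[
\omega=\sum_{i=1}^k e_0\,e_{i,1}\cdots e_{i,j-1}\in H^j(\TT^n;\Z).
\]
Each summand is the pullback of the generator of $H^j(S^j;\Z)$ along a map that factors through the suspension $S^1\wedge\TT^{n-1}$. Adding these maps on the suspension gives a map $w\colon\TT^n\to S^j$ that pulls the generator back to $\omega$.

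The class $\alpha$ extends over the Moore space $M=S^j\cup_pe^{j+1}$. The extension factors through a Postnikov section of $M$, which is $p$-finite. By Lemma \ref{tori}, the map $\alpha w\colon\TT^n\to X$ therefore factors through $BA$ for a finite abelian $p$-group $A$. By Theorem \ref{critE}, it remains to show that $\gamma=u\alpha w$ is not degenerate, since $n$ can be made arbitrarily large.

The inclusion of the fiber $K(\pi_jY,j)\to Y$ induces a map
\begin{equation}\label{inj}
H^j(\TT^n;\pi_jY)\longrightarrow[\TT^n,Y]
\end{equation}
that takes $\omega\otimes u_*\alpha$ to $\gamma$. This map is injective. Indeed, $Y\to P_{j-1}Y$ is a principal fibration, so the fibers of (\ref{inj}) are cosets of the image of the boundary map from $\pi_1\Map(\TT^n,P_{j-1}Y)$, based at the constant map. That boundary map is zero, because $\Sigma\TT^n$ is a wedge of spheres and hence $[\Sigma\TT^n,Y]_*\to[\Sigma\TT^n,P_{j-1}Y]_*$ is onto.

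Suppose that $\gamma$ factors through $BA'$, where $A'$ is a finite abelian $p$-group of rank less than $n$. The kernel of $\Z^n\to A'$ is not contained in $p\Z^n$. Since $A'$ is a $p$-group, the kernel contains a primitive vector $v$. Let $\rho$ be the endomorphism of $\TT^n$ given by a projection of $\Z^n$ with kernel $\Z v$. Then $\gamma\simeq\gamma\rho$. The injectivity of (\ref{inj}) gives $\omega\equiv\rho^*\omega\bmod p$, so the contraction of $\omega$ with $v$ is zero mod $p$.

Because $j\ge3$, the contractions of $\omega$ with the $n$ basis vectors involve disjoint nonempty sets of monomials, with coefficients $\pm1$. They are therefore linearly independent mod $p$. This forces $v\equiv0\bmod p$, which is a contradiction.
\end{proof}

\subsection{No torsion above $\pi_2$.}

\begin{prop}\label{free}
Let $X$ be a $p$-local Postnikov piece with $\pi_2X$ finite and $\pi_iX$ torsion free for all $i\ge3$. If its last nonzero homotopy group is $\pi_mX$ with $m\ge5$, then $\gl(X)=\infty$.
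\end{prop}

\begin{proof}
Let $V=(\zp)^r$. Let $G=[BV,\Omega X]_*$, the fundamental group of $\Map(BV,X)$ at the constant map. Put $U=H^{m-1}(V;\pi_mX)$. Composing (\ref{factor}) with $K(\pi_mX,m)\to X$ gives a map $BU\to\Map(BV,X)$. Let $\theta\colon U\to G$ be the induced homomorphism. Its kernel is a quotient of $[BV,\Omega^2P_{m-1}X]_*$. By Lemma \ref{sizes} and (\ref{order}),
\[
\dim U\ge\binom r{m-2}\qquad\text{and}\qquad\ell(\ker\theta)=O(r^{m-3}).
\]
In view of Lemma \ref{count} and Theorem \ref{critT}, it is enough to prove that
\begin{equation}\label{frattini}
\ell(\Phi(G))=O(r^{m-3}).
\end{equation}

Let $L_s$ be the $(s-1)$-connected cover of $\Omega X$, and let $F_s\subset G$ be the image of $[BV,L_s]_*$. These are normal subgroups, with $F_1=G$ and $F_m=1$. The quotient $F_s/F_{s+1}$ is a subquotient of $H^s(V;\pi_{s+1}X)$. It is therefore elementary abelian of rank $O(r^{w(s)})$, where
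\[
w(1)=1\qquad\text{and}\qquad w(s)=s-1\quad\text{for }s\ge2.
\]

The commutator map factors through $L_s\wedge L_t$, which is $(s+t-1)$-connected. So the map $L_s\wedge L_t\to\Omega X$ lifts to $L_{s+t}$. When $s=1$, the obstruction to lifting it one stage further lies in
\[
H^{t+1}(L_1\wedge L_t;\pi_{t+2}X)=\Hom(\pi_2X\otimes\pi_{t+1}X,\pi_{t+2}X).
\]
This group is zero, since $\pi_2X$ is finite and $\pi_{t+2}X$ is torsion free. Thus for all $s,t\ge1$ we have
\begin{equation}\label{comm}
[F_s,F_t]\subset F_{s+t}\qquad\text{and}\qquad[F_1,F_t]\subset F_{t+2}.
\end{equation}

Choose subsets $S_s\subset F_s$ lifting bases of $F_s/F_{s+1}$. Their union generates $G$. The $c$th quotient of the lower central series of $G$ is generated by the left normed commutators $[g_1,\dots,g_c]$ with $g_i\in S_{s_i}$. We count the nontrivial ones for $c\ge2$.

For a fixed sequence $s_1,\dots,s_c$ there are $O(r^w)$ such commutators, where $w=\sum_iw(s_i)$. There are two cases.
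\begin{itemize}
\item If $(s_1,s_2)\ne(1,1)$, then (\ref{comm}) puts the commutator in $F_{w+c}$. It is trivial unless $w\le m-1-c$, and then $w\le m-3$.
\item If $(s_1,s_2)=(1,1)$, then (\ref{comm}) puts it in $F_{w+c-1}$. For $c\ge3$ it is trivial unless $w\le m-c\le m-3$. For $c=2$ we have $w=2\le m-3$, because $m\ge5$.
\end{itemize}
The nilpotency class of $G$ is less than $m$, and its exponent divides $p^{m-1}$. Both bounds are independent of $r$. It follows that $\ell([G,G])=O(r^{m-3})$.

Finally, $\Phi(G)/[G,G]$ is the image of multiplication by $p$ on $G/[G,G]$. Since $F_{m-1}$ has exponent dividing $p$, this image is a quotient of $G/F_{m-1}$. We have $\ell(G/F_{m-1})=O(r^{m-3})$, and (\ref{frattini}) follows.
\end{proof}

\section{Modifications for $4$-types}\label{four}

When $m=4$, the commutators $[F_1,F_1]$ can be as numerous as the generators of $U$, and the count above fails. The remedy is to move to another component of the mapping space.

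\begin{prop}\label{low}
Let $X$ be a noncontractible $p$-local Postnikov piece. Suppose that $\pi_2X$ is finite, that $\pi_3X$ and $\pi_4X$ are torsion free, and that $\pi_iX=0$ for $i>4$. Then $\gl(X)=\infty$.
\end{prop}

\begin{proof}
Write $F=\pi_2X$ and $\pi=\pi_4X$. We use the low dimensional integral homology of Eilenberg--Mac\,Lane spaces \cite{EM}. We have $H_3K(F,2)=0$ and $H_4K(\pi_3X,3)=0$. The group $H_4K(F,2)$ is Whitehead's universal quadratic group $\Gamma(F)$, which is finite.

It follows that $H^4(K(F,2);\pi_3X)=0$, so $P_3X\simeq K(F,2)\times K(\pi_3X,3)$. The fifth homology group of this product is finite. So the remaining $k$-invariant lies in
\[
H^5(P_3X;\pi)\cong\Ext(\Gamma(F),\pi)\cong H^5(K(F,2);\pi).
\]
In particular $K(\pi_3X,3)$ is a factor of $X$. By Proposition \ref{EM} we may assume that $\pi_3X=0$, and then that $\pi\ne0$.

Now $X$ is the fiber of a map $k\colon K(F,2)\to K(\pi,5)$. This corresponds to a quadratic function $q\colon F\to\pi\otimes\Q/\Z$. Let $b(y,z)=q(y+z)-q(y)-q(z)$ be its bilinear form. As a cohomology operation, $k$ satisfies
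\begin{equation}\label{quad}
k(x+x')=k(x)+k(x')+\beta\,b(x\cup x'),
\end{equation}
where $\beta$ is the Bockstein of $\pi\to\pi\otimes\Q\to\pi\otimes\Q/\Z$.

{\em Suppose first that $b$ is degenerate.} Choose an element $y$ of order $p$ with $b(y,-)=0$. Then $2q(y)=b(y,y)=0$. The restriction of $k$ along $y\colon K(\zp,2)\to K(F,2)$ is therefore zero if $p$ is odd. If $p=2$, it is the integral Bockstein of $\iota^2$, tensored with an element of $\pi$.

Let $V=D=(\zp)^r$, and consider
\[
\omega=\sum_{i=1}^ra_i\times a'_i\in H^2(BV\times BD),
\]
where the $a_i$ and $a'_i$ are bases of $H^1BV$ and $H^1BD$. If $p=2$, then $\omega^2=\sum_ia_i^2\times(a'_i)^2$ is the reduction of an integral class. So at every prime, the map $\omega\otimes y\colon BV\times BD\to K(F,2)$ lifts to $X$. For the adjoint $BD\to\Map(BV,X)$ of a lift, the composite
\[
D\longrightarrow\pi_1\Map(BV,X)\longrightarrow\pi_1\Map(BV,K(F,2))=\Hom(V,F)
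\]
is injective, and its target is elementary abelian. Theorem \ref{critT} gives $\gl(X)\ge r$ for every $r$.

{\em Now suppose that $b$ is nondegenerate.} This includes the case $F=0$. Let $y_1,\dots,y_d$ generate $F$. Let $V_0=(\zp)^d$, and let $t_1,\dots,t_d$ be the standard basis of $H^2(V_0;\Z)$. Put
\[
x_0=\sum_lt_l\otimes y_l\in H^2(V_0;F).
\]
This class is pulled back from $(\cp)^d$, which has no cohomology in degree five. So $k(x_0)=0$, and $x_0$ lifts to a map $BV_0\to X$.

Let $V=V_0\times V_1$ have rank $r$, and let $f$ be the composite $BV\to BV_0\to X$. For $G=\pi_1(\Map(BV,X),f)$ there is an exact sequence
\[
F\longrightarrow H^3(V;\pi)\overset{\theta}{\longrightarrow}G\longrightarrow H^1(V;F)\overset{\partial}{\longrightarrow}H^4(V;\pi),
\]
in which the image of $\theta$ is central. If $e$ generates $H^1(S^1;\Z)$, then $\partial(a)$ is, up to sign, the coefficient of $e$ in $k(x_0+a\times e)\in H^5(BV\times S^1;\pi)$.

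Write $a=a_0+a_1$ with $a_i\in\Hom(V_i,F)$. The class $\partial(a_0)$ is pulled back from $BV_0$. By (\ref{quad}), $\partial(a_1)$ is the sum of a class pulled back from $BV_1$ and the class
\[
\pm\sum_lt_l\times\beta\bigl(b(y_l,a_1)\bigr)\in H^2(V_0;\Z)\otimes H^2(V_1;\pi).
\]
If $\partial(a)=0$, the K\"unneth theorem shows that each $\beta(b(y_l,a_1))$ is zero. The Bockstein $\Hom(V_1,\pi\otimes\Q/\Z)\to H^2(V_1;\pi)$ is an isomorphism and $b$ is nondegenerate, so $a_1=0$. Hence $G/\operatorname{im}\theta$ embeds in $\Hom(V_0,F)$, which does not depend on $r$.

Choose lifts of a basis of $G/\operatorname{im}\theta$, and let $H$ be the subgroup they generate. It has a bounded number of generators, class at most two, and exponent dividing $p^2$. So $\ell(H)=O(1)$. Since $\operatorname{im}\theta$ is central and elementary abelian, we have $\Phi(G)\subset H$.

Thus $\ell(\Phi(G))$ and $\ell(\ker\theta)$ are bounded, while $\dim H^3(V;\pi)\ge\binom r2$. The homomorphism $\theta$ is induced by (\ref{factor}) and the inclusion of the fiber of $\Map(BV,X)\to\Map(BV,K(F,2))$ through $f$. Lemma \ref{count} and Theorem \ref{critT} now give $\gl(X)=\infty$.
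\end{proof}

This completes the proof of Theorem \ref{core}, and hence of Theorem \ref{post}.

\section{From Postnikov pieces to connected covers}\label{covers}

We need Miller's theorem \cite{Mi} that the space of based maps from $BV$ to a finite complex $X$ is weakly contractible. If $X$ is simply connected, the same holds for $X_{(p)}$, since the homotopy groups of the fiber of $X\to X_{(p)}$ are torsion prime to $p$.

\begin{proof}[Proof of Theorem \ref{cover}]
Localize $X$ at $p$ and put $W=X\langle n\rangle$. Let $m\le n$ be maximal with $\pi_mX\ne0$, so that $P_nX=P_mX$. By hypothesis, either $m\ge4$, or $m=3$ and $\pi_3X$ has torsion.

By Miller's theorem, the map $\Omega P_mX\to W$ induces an isomorphism
\[
[BV,\Omega^2P_mX]_*\cong[BV,\Omega W]_*=:G.
\]
So $G$ is a finite abelian $p$-group, and $\Phi(G)=pG$. Put $U=H^{m-2}(V;\pi_mX)$. From (\ref{factor}) and the composite $K(\pi_mX,m-1)\to\Omega P_mX\to W$ we get a map $BU\to\Map(BV,W)$. Let $\theta\colon U\to G$ be the induced homomorphism. Its kernel is a quotient of $[BV,\Omega^3P_{m-1}X]_*$. This group is zero if $m=3$, and it has $\ell=O(r^{m-4})$ if $m\ge4$.

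{\em Suppose that $\pi_mX$ has torsion.} Then $\dim U\ge\binom r{m-2}$. The group $pG$ is a quotient of $G/\operatorname{im}\theta$, which embeds in $[BV,\Omega^2P_{m-1}X]_*$. So $\ell(pG)=O(r^{m-3})$.

{\em Suppose that $\pi_mX$ is torsion free.} Then $m\ge4$ and $\dim U\ge\binom r{m-3}$. Let $F$ be the torsion subgroup of $\pi_{m-1}X$, and let $X'$ be the fiber of
\[
(P_mX)\langle m-2\rangle\longrightarrow K(\pi_{m-1}X/F,\,m-1).
\]
Its $k$-invariant lies in $H^{m+1}(K(F,m-1);\pi_mX)$. This group is zero, because the integral homology of $K(F,m-1)$ is zero in degree $m$ and finite in degree $m+1$. So $X'\simeq K(F,m-1)\times K(\pi_mX,m)$, and $[BV,\Omega^2X']_*$ is elementary abelian. Hence $pG$ is a quotient of the cokernel of $[BV,\Omega^2X']_*\to G$. Using Lemma \ref{sizes} and (\ref{order}), we get
\[
\ell(pG)\le\dim H^{m-3}(V;\pi_{m-1}X/F)+\ell([BV,\Omega^2P_{m-2}X]_*)=O(r^{m-4}).
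\]

In both cases Lemma \ref{count} gives subgroups $D\subset U$ that map injectively to $G/\Phi(G)$ and whose ranks tend to infinity with $r$.

Fix $r$. The groups $[BV,\Omega^iP_jW]_*$ are finite for $i\ge1$. So the Milnor exact sequence shows that $G$ is the limit of the finite groups $G_j=[BV,\Omega P_jW]_*$. Since $G$ is itself finite, every homomorphism $G\to\zp$ is continuous and factors through some $G_j$. Thus $D$ maps injectively to $G_j/\Phi(G_j)$ for large $j$. Theorem \ref{critT}, applied to $W\to P_jW$, shows that $\gl(W)$ is at least the rank of $D$. Therefore $\gl(W)=\infty$, and Lemma \ref{gl}(i) gives $\hd_p(W)=\infty$.
\end{proof}

\end{document}
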